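\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oscr}{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\sloppy

\title{Necklace flows and orbits of tame symplectic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Bocklandt and L. Le Bruyn, and independently V. Ginzburg, proved that certain smooth
quiver varieties are coadjoint orbits of the necklace Lie algebra, in an infinitesimal sense.
We integrate this result to a group action and remove its hypothesis. Every stratum of every
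variety $iss_{\alpha}~\Pi_{\lambda}$ is a linear section of one coadjoint orbit of the tame
symplectic group of the quiver in which each arrow is taken twice. If there are enough arrows
compared to $\alpha$, the strata are already orbits of the tame group of the quiver itself.
For a connected quiver without loops, this holds for all $(\alpha,\lambda)$ if and only if the
quiver is Dynkin or a cycle. The main obstruction is a family of fixed points built from the
Weyl algebra.
\end{abstract}

\maketitle

\section{Introduction.}

Yu. Berest and G. Wilson \cite{BW} discovered that the automorphisms of $\C\langle x,y \rangle$
fixing $[x,y]$ act transitively on the phase space of $n$ Calogero particles. This space is a
quiver variety, and one would like to know how much of their theorem survives for other quivers.

Let $Q$ be a quiver with double $\Q$, let $m = \sum_a [a,a^*] \in \C\Q$ be the moment element and
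let $\Pi_{\lambda} = \C\Q/(m-\lambda)$. We write $iss_{\alpha}~\Pi_{\lambda}$ for the variety of
semisimple $\alpha$-dimensional $\Pi_{\lambda}$-modules, and $\Sigma_{\lambda}$ for the set of
dimension vectors of simple ones. Taking traces embeds $iss_{\alpha}~\Pi_{\lambda}$ in the dual of
the necklace Lie algebra $\N_Q = \C\Q/[\C\Q,\C\Q]$. The following is the main result of
R. Bocklandt and L. Le Bruyn \cite{BL}, see also V. Ginzburg \cite{Gi}.

\begin{theorem} \label{old}
If $\alpha$ is a minimal element of $\Sigma_{\lambda}$, then $iss_{\alpha}~\Pi_{\lambda}$ is a
coadjoint orbit of $\N_Q$.
\end{theorem}

No group appears here: the assertion is that the vector fields coming from $\N_Q$ span all tangent
spaces. For general $\alpha$ the variety is the union of the strata $iss_{\alpha}(\tau)$ of modules
of given representation type $\tau$, and these are its symplectic leaves \cite{BS}. It is asked in
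\cite[\S 5]{BL} whether the strata are orbits of an actual group, namely the group $Aut_Q$ of trace
preserving automorphisms of $\C[\N_Q] \otimes \C\Q$ fixing $m$.

Transitivity was proved for rank two instanton spaces by R. Bielawski and V. Pidstrygach \cite{BP},
and for cyclic quivers with one framing arrow by X. Chen, A. Eshmatov, F. Eshmatov and A. Tikaradze
\cite{CEET}. On Calogero spaces the action is infinitely transitive, by K. Kuyumzhiyan \cite{Ku}.
In all these cases there is a vertex of dimension one and $\lambda$ is generic. The proofs use only
the subgroup $G_Q \subset Aut_Q$ of {\em tame} automorphisms, whose definition is recalled in
section~\ref{tame}.

Our first result has no hypothesis on $Q$, $\alpha$, $\lambda$ or $\tau$. Let $Q^+$ be obtained
from $Q$ by adding a parallel copy of each arrow. We view $\N_Q^*$ as the subspace of $\N_{Q^+}^*$
of functionals which kill every necklace containing a new arrow.

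\begin{theorem} \label{stable}
For every stratum $iss_{\alpha}(\tau)$ of $iss_{\alpha}~\Pi_{\lambda}$ there is a coadjoint orbit
$\Oscr \subset \N_{Q^+}^*$ of the group $G_{Q^+}$ such that
\[
iss_{\alpha}(\tau) = \Oscr \cap \N_Q^* . \]
\end{theorem}

If $Q$ has many arrows, none need to be added. Let $n_{ij}$ be the number of arrows of $\Q$ from
$i$ to $j$.

\begin{theorem} \label{thick}
Assume that one of the following holds.
\begin{enumerate}
\item[(a)] For all $i,j$ in the support of $\alpha$, either $n_{ij} = 0$ or
$n_{ij} \geq 4(\alpha_i+\alpha_j)$.
\item[(b)] $Q$ is the Kronecker quiver with $n \geq 8 \min(\alpha_1,\alpha_2)$ arrows.
\end{enumerate}
Then, for all $\lambda$, every stratum of $iss_{\alpha}~\Pi_{\lambda}$ is a coadjoint orbit of
$G_Q$. The action on the stratum of simple modules is infinitely transitive.
\end{theorem}

The bound in (b) is optimal up to the constant: for each $n \geq 3$ transitivity fails for some
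$\alpha$ with $\min(\alpha_1,\alpha_2) = n$. In fact, in the absence of loops no number of arrows
works for all $\alpha$ at once, and we determine exactly which quivers do.

\begin{theorem} \label{class}
For a connected quiver $Q$ without loops the following are equivalent.
\begin{enumerate}
\item $G_Q$ is transitive on every stratum of $iss_{\alpha}~\Pi_{\lambda}$, for all $\alpha$ and
$\lambda$.
\item The graph of $Q$ is a Dynkin diagram or a cycle $\widetilde{A}_n$, $n \geq 1$.
\end{enumerate}
If the graph has at least two independent cycles, then $G_Q$ has fixed points in strata of simple
modules of arbitrarily large dimension.
\end{theorem}

So the passage to $Q^+$ in theorem~\ref{stable} cannot be omitted. Example~\ref{triangles} shows
that it is needed even under the hypothesis of theorem~\ref{old}. The positive statements above
imply transitivity of the larger group $Aut_Q$ wherever they give it for $G_Q$. The negative ones
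are proved for tame automorphisms, and for stably tame ones when there are two independent cycles.
We have not proved them for all of $Aut_Q$, and we do not classify quivers with loops.

Several ideas are borrowed. The splitting used for theorem~\ref{stable} is a noncommutative form
of the extended phase space method in numerical integration, due to P. Pihajoki \cite{Pi}, see also
\cite{Tao}. Theorem~\ref{thick} is a symplectic counterpart of the work of Z. Reichstein \cite{Re}
on tuples of more than $n$ matrices of size $n$. Our fixed points are additive analogues of the
quantum representations of surface groups of T. Koberda and R. Santharoubane, which are fixed by
the mapping class group \cite{KS,BKMS}. Their construction combines the action of deformed
preprojective algebras by differential operators, as in M. Holland \cite{Ho}, with the fact that
tame symplectomorphisms lift to the Weyl algebra \cite{BK}.

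Sections 2 to 4 contain the positive results. The fixed points are constructed in section 5 and
the classification is completed in section 6.

\section{Tame automorphisms.} \label{tame}

Let $Q$ have vertices $1,\hdots,k$, set of arrows $Q_a$ and Euler form $\chi_Q$. Paths are composed
from right to left. We put $A = \C\Q$, and $V \subset A$ is the span of the vertex idempotents
$e_i$. For $a \in Q_a$ let $a^{**} = a$, $sg(a) = 1$ and $sg(a^*) = -1$. An element $W \in \N_Q$
defines a $V$-derivation $\theta_W$ of $A$ by
\[
\theta_W(b^*) = sg(b)~\frac{\partial W}{\partial b} \qquad \text{for all arrows $b$ of $\Q$,} \]
where $\partial / \partial b$ is the cyclic derivative. It kills $m$, see \cite{BL,Gi}.

An {\em orientation} is a set $\Omega$ of arrows of $\Q$ containing exactly one of $a,a^*$ for each
$a \in Q_a$. A {\em potential} is a linear combination $W$ of necklaces in the arrows of one
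orientation $\Omega$. In this case $exp~\theta_W$ is the automorphism
\[
b \mapsto b, \qquad b^* \mapsto b^* + sg(b)~\frac{\partial W}{\partial b} \qquad (b \in \Omega), \]
which we call a {\em shear}. A {\em scaling} is an automorphism $a \mapsto t_a a$,
$a^* \mapsto t_a^{-1} a^*$ with $t_a \in \C^*$.

\begin{definition} The {\em tame group} $G_Q$ is generated by the shears and the scalings.
\end{definition}

This group fixes $V$ and $m$. Hence it acts on $\Pi_{\lambda}$-modules, preserving representation
types, and the trace embedding in $\N_Q^*$ is equivariant. Replacing a pair $(a,a^*)$ by $(a^*,-a)$
changes neither $m$ nor $G_Q$, so we may reorient $Q$ freely. On modules supported on a full
subquiver $Q'$, the group $G_Q$ acts through $G_{Q'}$.

Let $E_{ij}$ be the span of the arrows of $\Q$ from $i$ to $j$. The sum of these spaces carries the
symplectic form with $\omega(b,b^*) = sg(b)$, all other pairs of arrows being orthogonal. By an
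{\em isotropic subspace} we mean a sum $L = \oplus L_{ij}$ of subspaces $L_{ij} \subset E_{ij}$ on
which $\omega$ vanishes. Let $B_L \subset A$ be the subalgebra generated by $V$ and $L$.

\begin{lemma} \label{linear}
If $L$ is isotropic and $W \in \N_Q$ is the class of an element of $B_L$, then
$exp(t\theta_W) \in G_Q$ for all $t \in \C$.
\end{lemma}

\begin{proof}
The linear automorphisms preserving $\omega$ form the group
$\prod_{i<j} GL(E_{ij}) \times \prod_i Sp(E_{ii})$. Quadratic potentials give the elementary
matrices in $GL(E_{ij})$, and the unipotent radicals of two opposite Siegel parabolics in
$Sp(E_{ii})$. Together with the scalings they generate this group, which therefore lies in $G_Q$.
One of its elements $g$ moves $L$ into the span of an orientation. Then $gW$ is a potential and
$\theta_W = g^{-1} \theta_{gW} g$.
\end{proof}

\section{Coadjoint orbits.}

We need the following theorem of W. Crawley-Boevey \cite[Theorem 1.2]{CB}. Put
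$p(\beta) = 1-\chi_Q(\beta,\beta)$. Then $\Sigma_{\lambda}$ consists of the positive roots $\beta$
with $\lambda.\beta = 0$ such that $p(\beta) > \sum p(\gamma_s)$ whenever $\beta$ is a sum of two or
more positive roots $\gamma_s$ with $\lambda.\gamma_s = 0$. For such $\beta$ the scheme of
$\beta$-dimensional representations of $\Pi_{\lambda}$ is irreducible.

At a simple module the moment map is submersive and $PGL(\beta)$ acts freely. So the isomorphism
classes of simple modules of dimension $\beta \in \Sigma_{\lambda}$ form a smooth irreducible
symplectic variety $X_{\beta}$ of dimension $2p(\beta)$. For a representation type
$\tau = (d_1,\beta_1;\hdots;d_z,\beta_z)$ let
\[
Y_{\tau} \subset X_{\beta_1} \times \hdots \times X_{\beta_z} \]
be the open set of tuples $(S_1,\hdots,S_z)$ of pairwise non-isomorphic modules. Sending a tuple to
$\oplus S_s^{\oplus d_s}$ is an equivariant surjection $Y_{\tau} \rightarrow iss_{\alpha}(\tau)$.

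The derivation $\theta_W$ induces a vector field $\xi_W$ on $Y_{\tau}$. It is the Hamiltonian field
of $H_W = \sum_s tr(W \mid S_s)$. A tangent vector to $Y_{\tau}$ is a derivation
$\eta : A \rightarrow \prod End_{\C}(S_s)$ killing $V$ and $m$, taken modulo inner derivations, and
$dH_W(\eta) = tr~\eta(W)$.

\begin{lemma} \label{trace}
Let $\rho : B \rightarrow R$ be a surjection from an algebra onto a finite product of matrix
algebras, and $\eta : B \rightarrow R$ a derivation along $\rho$. If $tr~\eta(B) = 0$, then $\eta$
is inner.
\end{lemma}

\begin{proof}
For $u \in Ker~\rho$ and $v \in B$ we have $tr(\eta(u)\rho(v)) = tr~\eta(uv) = 0$, so $\eta(u) = 0$.
Thus $\eta$ comes from a derivation of $R$, and these are inner.
\end{proof}

Taking $B = A$ we see that the $dH_W$ span every cotangent space of $Y_{\tau}$. Equivalently,
\begin{equation} \label{span}
\text{the fields $\xi_W$, $W \in \N_Q$, span every tangent space of $Y_{\tau}$.}
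\end{equation}
This is the known infinitesimal statement. A general $\theta_W$ does not integrate to automorphisms
of $A$. Over $Q^+$, however, it is induced by the average of two derivations which do.

\begin{proof}[Proof of theorem~\ref{stable}]
Let $\tilde{a}$ be the copy of $a \in Q_a$. For $W \in \N_Q$ define $W_+, W_- \in \N_{Q^+}$ by the
substitutions
\[
a \mapsto a \pm \tilde{a}, \qquad a^* \mapsto a^* \mp \tilde{a}^* . \]
As $\omega(a \pm \tilde{a}, a^* \mp \tilde{a}^*) = 0$, the substituted elements span an isotropic
subspace for either sign. By lemma~\ref{linear} the flows of $\theta_{W_+}$ and $\theta_{W_-}$ lie
in $G_{Q^+}$. Terms of odd degree in the new arrows cancel in $W_+ + W_-$, so every necklace in
$W_+ + W_- - 2W$ contains at least two new arrows. Its cyclic derivatives therefore vanish on
modules on which the new arrows act as zero.

Let $Y^+_{\tau}$ be the variety $Y_{\tau}$ for the quiver $Q^+$, and let
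$\iota : Y_{\tau} \rightarrow Y^+_{\tau}$ be extension by zero. We have shown that
\begin{equation} \label{split}
d\iota(2\xi_W) = (\xi_{W_+} + \xi_{W_-}) \circ \iota .
\end{equation}
Take $y \in Y_{\tau}$ and let $O$ be the $G_{Q^+}$-orbit of $\iota(y)$. The ideal sheaf of its
closure $\overline{O}$ is stable under $\xi_{W_+}$ and $\xi_{W_-}$. By (\ref{split}), the ideal
sheaf it generates on $Y_{\tau}$ is stable under all $\xi_W$. Its sections vanish at $y$, so by
(\ref{span}) they vanish there to infinite order. Hence $\iota(Y_{\tau}) \subset \overline{O}$.

It follows that all orbits meeting $\iota(Y_{\tau})$ have the same closure. The orbits of a group
generated by connected algebraic groups of automorphisms are locally closed
\cite[Proposition 1.3]{AFKKZ}, so these orbits coincide. Therefore $iss_{\alpha}(\tau)$ lies in one
orbit $\Oscr \subset \N_{Q^+}^*$.

Conversely, a point of $\Oscr \cap \N_Q^*$ is the trace of a semisimple module $M$ of type $\tau$
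for $Q^+$, with $tr(bu \mid M) = 0$ for all new arrows $b$ and all paths $u$. The trace form is
non-degenerate on the image of the path algebra in $End_{\C}(M)$. So the new arrows act as zero and
$M \in iss_{\alpha}(\tau)$.
\end{proof}

\section{A transitivity result.}

We will use the following criterion. Suppose that every $G_Q$-orbit in $Y_{\tau}$ contains a point
where the velocity vectors of algebraic one-parameter subgroups of $G_Q$ span the tangent space.
Then every orbit contains a non-empty Zariski open set. As $Y_{\tau}$ is irreducible, there is only
one orbit.

Let $(Q,\alpha)$ be as in theorem~\ref{thick}. In case (a) put $e = 1$. In case (b) we may assume
that $\alpha_1 \leq \alpha_2$ and that all arrows of $Q$ start at vertex $1$, and we put $e = e_1$.
In both cases every necklace of positive length is represented by an element of $eAe$.

\begin{lemma} \label{generic}
There is an irreducible variety $F$ of isotropic subspaces with the following property. If $N$ is a
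$\Pi_{\lambda}$-module of dimension vector at most $2\alpha$, then for general $L \in F$ every
$eB_Le$-submodule of $eN$ is an $eAe$-submodule.
\end{lemma}

\begin{proof}
In a Grassmannian of $r$-planes, those contained in a given hyperplane form a subset of codimension
$r$, or an empty one. The same holds for isotropic $r$-planes in a symplectic space. Indeed, the
incidence variety of planes and hyperplanes has codimension $r$, and the group is transitive on
hyperplanes.

(a) Put $L_{ij} = 0$ if $n_{ij}\alpha_i\alpha_j = 0$. Otherwise let $L_{ij}$ have dimension
$r_{ij} = 2(\alpha_i+\alpha_j)$. Since $n_{ij} \geq 2r_{ij}$, the isotropic subspaces of these
dimensions form a non-empty product $F$ of flag varieties. It maps onto the Grassmannian of $E_{ij}$
for $i \not= j$, and onto the isotropic Grassmannian for $i = j$.

Up to scalars, the pairs $(v,\phi) \in e_iN \times (e_jN)^*$ depend on fewer than $r_{ij}$
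parameters. Hence a general $L_{ij}$ lies in the kernel of none of the non-zero functionals
$b \mapsto \phi(bv)$ on $E_{ij}$. This says that $L_{ij}v = E_{ij}v$ for all $v \in e_iN$, which
proves the claim.

(b) Write $E = E_{12}$ and identify $E_{21}$ with $E^*$, so that the $a^*$ form the dual basis. Put
$r = 4\alpha_1$, so $n \geq 2r$. Let $F$ be the variety of pairs of $r$-planes $K \subset E$ and
$K' \subset K^{\perp} \subset E^*$. For $v \in eN$ and $\phi \in (eN)^*$ with $\phi(v) = 0$, define
$T \in End(E)$ by
\[
\langle b', Tb \rangle = \phi(b'bv) . \]
As $\sum a^*a$ is a scalar on $eN$, the trace of $T$ is zero. Assume $T \not= 0$, so that $T$ is not
a scalar. We claim that the condition $\langle K', TK \rangle = 0$ has codimension at least $r$ in
$F$.

If $TK \not\subset K$, the condition confines $K'$ to a hyperplane of $K^{\perp}$. If $T$ acts on $K$
as a scalar, then $K$ lies in one of finitely many proper subspaces of $E$. In the remaining case
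$K$ is $T$-stable and contains a vector $u$ with $u,Tu$ independent. A tangent vector
$f \in Hom(K,E/K)$ to the scheme of $T$-stable planes satisfies $f(Tu) = Tf(u)$, and these are
$n-r \geq r$ independent conditions. This proves the claim.

Up to scalars, the pairs $(v,\phi)$ depend on fewer than $r$ parameters. So for general $(K,K')$ the
equations $\phi(v) = 0$ and $\phi(K'Kv) = 0$ imply $\phi(E^*Ev) = 0$. Apply this with $v$ in an
$eB_Le$-submodule and $\phi$ in its annihilator. As $E^*E$ generates $eAe$, we are done.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thick}]
We show that $G_Q$ is transitive on $Y_{\tau}$ whenever all $\beta_s \leq \alpha$, with no bound on
their number. This contains both assertions. By lemma~\ref{linear} and the criterion above, it is
enough to prove the following. If a tangent vector $\eta = (\eta_s)$ at $(S_1,\hdots,S_z)$ satisfies
$tr~\eta(B_L) = 0$ for all isotropic $L$, then it is zero.

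Let $\rho_s$ be the action of $A$ on $S_s$. Let $\tilde{S}_s = S_s \otimes \C[t]/(t^2)$ with action
$\rho_s + t\eta_s$. This is a $\Pi_{\lambda}$-module. Choose one $L \in F$ for which the conclusion of
lemma~\ref{generic} holds for all $\tilde{S}_s$ and all $S_s \oplus S_{s'}$.

The non-zero spaces $eS_s$ are pairwise non-isomorphic simple $eAe$-modules. By the choice of $L$
they stay simple over $eB_Le$. They also stay non-isomorphic, because the graph of an isomorphism
would be an $eAe$-submodule. So $eB_Le$ maps onto $\prod End_{\C}(eS_s)$, and lemma~\ref{trace} shows
that $\eta$ is inner on $eB_Le$.

Thus $t.eS_s$ has an $eB_Le$-stable complement in $e\tilde{S}_s$. This complement is $eAe$-stable, so
$\eta_s$ is inner on $eAe$. Therefore $tr~\eta(eAe) = 0$. This means $dH_W(\eta) = 0$ for all $W$, and
the tangent vector is zero by (\ref{span}).
\end{proof}

\section{Fock modules.}

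From now on $Q$ is connected and has no loops. We write $g = \# Q_a - k + 1$ for the number of
independent cycles of its graph. In this section we orient $Q$ so that it has no oriented cycles.

Grade the polynomial ring $P = \C[x_a \mid a \in Q_a]$ by $\Z^k$, with
$deg~x_a = \epsilon_{t(a)} - \epsilon_{s(a)}$. Here $s(a)$ and $t(a)$ are the start and the end of $a$,
and the $\epsilon_i$ are the basis vectors. As there are no oriented cycles, the homogeneous
components are finite dimensional. To the arrows of $\Q$ we attach the operators
\[
\widehat{a} = x_a, \qquad \widehat{a^*} = \partial_a = \partial / \partial x_a . \]

\begin{definition} Let $\nu \in \Z^k$ have coordinate sum $-1$. The {\em Fock module} $M(\nu)$ is the
representation of $\Q$ with the space $P_{\nu+\epsilon_i}$ at vertex $i$, on which each arrow $b$ acts
by $\widehat{b}$.
\end{definition}

\begin{proposition} \label{fixed}
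$M(\nu)$ is a $\Pi_{\lambda}$-module for $\lambda_i = \nu_i + 1 - \# \{ a \in Q_a \mid s(a) = i \}$. Its
isomorphism class is fixed by $G_Q$.
\end{proposition}

\begin{proof}
At vertex $i$ the element $m$ acts as
\[
\sum_{t(a)=i} x_a\partial_a - \sum_{s(a)=i} (x_a\partial_a + 1) . \]
On a monomial this is multiplication by the $i$-th coordinate of its degree, minus the number of
arrows starting at $i$. This gives the first assertion.

Let $W$ be a potential for an orientation $\Omega$. The operators $\widehat{b}$ with $b \in \Omega$
commute, so substituting them in $W$ gives a well defined operator $\widehat{W}$ on $P$. It has degree
zero because $W$ consists of cycles. Hence $exp~\widehat{W}$ is an invertible operator on each
$P_{\nu+\epsilon_i}$. For $b \in \Omega$ we have
\[
[\widehat{b},\widehat{W}] = 0, \qquad
[\widehat{b^*},\widehat{W}] = sg(b)~\widehat{\partial W / \partial b}, \]
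and the last operator commutes with $\widehat{W}$. So conjugation by $exp(-\widehat{W})$ transforms
$M(\nu)$ into its twist by the shear $exp~\theta_W$. Scalings are realized in the same way by the
substitutions $x_a \mapsto t_ax_a$.
\end{proof}

It remains to find Fock modules which are simple and not rigid. For an integer $N \geq 1$ put
\[
\nu_N = N \sum_{a \in Q_a} deg~x_a - \epsilon_1 , \]
and let $\alpha(N)$ be the dimension vector of $M_N = M(\nu_N)$.

\begin{lemma} \label{simple}
$M_N$ is simple.
\end{lemma}

\begin{proof}
The monomials $x^u$ in $M_N$ form a basis, and a path $q$ sends each of them to a multiple of a
monomial. If $qx^u \not= 0$ and $q^*$ is the reverse path, then $q^*qx^u$ is a non-zero multiple of
$x^u$.

{\em Step 1. For a monomial $x^u$ at vertex $i$ and any vertex $j$, some path from $i$ to $j$ does not
kill $x^u$.} Call an arrow of $\Q$ available if it lies in $Q_a$, or is an $a^*$ with $u_a > 0$. A path
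of available arrows without repeated vertices does not kill $x^u$. Let $I$ be the set of vertices
reached from $i$ by available arrows. No arrow of $Q$ leaves $I$, and $u_a = 0$ for every $a \in Q_a$
entering $I$. So the coordinates of $deg~x^u = \nu_N + \epsilon_i$ indexed by $I$ add up to zero. By the
formula for $\nu_N$, this sum is at least $N$ times the number of arrows of $Q$ entering $I$. Hence
there are no such arrows, and $I$ contains all vertices since $Q$ is connected.

{\em Step 2. Every submodule is spanned by monomials.} The elements $q^*q$ act diagonally, so it is
enough that they separate two monomials $x^u \not= x^v$ at the same vertex. Choose $a$ with
$u_a \not= v_a$, and a path $q$ ending at $s(a)$ with $qx^u \not= 0$. If $q^*q$ has the same eigenvalue
on both monomials, then this eigenvalue is non-zero and $q^*a^*aq$ separates them.

{\em Step 3. A monomial $x^u$ at $i$ generates every monomial $x^v$ at $j$.} Take $v_a-u_a$ copies of
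$a$ when this number is positive, and $u_a-v_a$ copies of $a^*$ otherwise. As
$deg~x^v - deg~x^u = \epsilon_j - \epsilon_i$, these arrows can be arranged in one path from $i$ to $j$
and some oriented cycles. Using any part of them keeps each exponent between $u_a$ and $v_a$, so no
derivative is applied to an absent variable.

First apply the path. Then treat the cycles $c$ one at a time. By step 1 there is a path $q$ from $j$
to a vertex of $c$ which does not kill the current monomial. Stop $q$ when it first meets $c$, so that
$q$ and $c$ have no edge in common, and let $c$ start at that vertex. Then $q^*cq$ does not kill the
monomial, and it changes the exponents as $c$ does. In the end we reach a non-zero multiple of $x^v$.
\end{proof}

\begin{lemma} \label{growth}
There is a constant $C > 0$ such that $\alpha(N)_i \sim CN^g$ for all $i$. If $g \geq 2$, then
\[
dim~X_{\alpha(N)} \sim 2(g-1)C^2N^{2g} . \]
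\end{lemma}

\begin{proof}
The exponent vectors of degree zero form a lattice $\Lambda \subset \Z^{Q_a}$ of rank $g$. Consider
\[
\Delta = \{ y \in \Lambda \otimes \R \mid y_a \geq -1~\text{for all}~a \} . \]
This polyhedron is a neighbourhood of $0$, and it is bounded because $Q$ has no oriented cycles. Choose
$w \in \Z^{Q_a}$ of degree $\epsilon_i - \epsilon_1$ and put $c = \max |w_a|$. Then $\alpha(N)_i$ is the
number of $y \in \Lambda$ with $y_a \geq -N-w_a$ for all $a$. For $N > c$ this region lies between
$(N-c)\Delta$ and $(N+c)\Delta$, so we can take $C = vol~\Delta$. The second assertion follows from
$\chi_Q(\mathbf{1},\mathbf{1}) = 1-g$, where $\mathbf{1} = (1,\hdots,1)$.
\end{proof}

Proposition~\ref{fixed} and these two lemmas prove the last assertion of theorem~\ref{class}.

\begin{example}
For the Kronecker quiver with $n$ arrows and $\nu = (-2,1)$, the Fock module consists of the linear and
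the quadratic forms in $n$ variables. It is simple: the $\partial_a x_{a'}$ act irreducibly on linear
forms, the linear forms generate the module, and a non-zero quadratic form has a non-zero partial
derivative. Its dimension vector is $\alpha = (n,\binom{n+1}{2})$, and
\[
dim~X_{\alpha} = 2 + \tfrac{1}{2} n^2(n^2-5) . \]
This is positive for $n \geq 3$, which gives the sharpness claimed after theorem~\ref{thick}. For $n=3$
we obtain a fixed point in a stratum of dimension $20$.
\end{example}

Call an automorphism of $A$ {\em stably tame} if its extension by the identity lies in $G_{Q'}$ for some
quiver $Q' \supset Q$, possibly with loops. In spite of theorem~\ref{stable}, these automorphisms do not
restore transitivity.

\begin{proposition}
If $g \geq 2$ and $N$ is large, the group of stably tame automorphisms is not transitive on
$X_{\alpha(N)}$.
\end{proposition}

\begin{proof}
Let $D$ be the Weyl algebra in the variables $x_a$. Define $\pi : A \rightarrow M_k(D)$ by sending $e_i$
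to the $i$-th diagonal matrix unit, and an arrow $b$ to the matrix with the single entry $\widehat{b}$ in
position $(t(b),s(b))$. This makes sense for any quiver. Under $\pi$, a shear corresponds to the
automorphism $exp(-ad~\widehat{W})$ of $D$, and a scaling to a scaling of the variables. So tame
automorphisms preserve $J = Ker~\pi$. As $J$ is the intersection of $A$ with the corresponding ideal for
$Q'$, stably tame automorphisms preserve it too. Hence $J$ kills every module in the orbit of $M_N$.

Let $c$ be a cycle in which $a$ occurs $d \not= 0$ times more often than $a^*$, and let it start at
$s(a)$. Then $[a^*a,c] - dc \in J$, so $c$ has trace zero on every finite dimensional module killed by
$J$. It follows that the orbit of $M_N$ is fixed pointwise by the torus of scalings.

It remains to see that this torus acts non-trivially on $X_{\alpha(N)}$. Let it act on
$rep_{\alpha(N)}~\Q$ by scaling combined with base change by rescaling the $x_a$, in such a way that $M_N$
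is fixed. A matrix entry of an arrow $b$, from $x^u$ to $x^v$, has weight zero only if $v-u$ is the change
of exponents caused by $\widehat{b}$. So the weight zero space has dimension $O(N^g)$. The tangent space
to $X_{\alpha(N)}$ at $M_N$ is a subquotient of $rep_{\alpha(N)}~\Q$, and by lemma~\ref{growth} its
dimension is of order $N^{2g}$. Hence it contains non-zero weights.
\end{proof}

\section{Quivers with at most one cycle.}

To finish the proof of theorem~\ref{class} we must treat $g \leq 1$. If $Q$ is Dynkin, then $\chi_Q$ is
positive definite, so all $X_{\beta}$ and all strata are points. If $Q$ is another tree, it has a full
extended Dynkin subquiver. Its minimal imaginary root $\delta$ lies in $\Sigma_0$, and $X_{\delta}$ is a
surface. On a tree there are no non-trivial shears, and the scalings fix all cycles. So $G_Q$ acts
trivially on this surface.

Now let $C$ be the cycle with vertices $\Z/l\Z$, where $l \geq 2$, and arrows $a_i : i-1 \rightarrow i$.
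Up to constants, its potentials are the polynomials in $a_l \cdots a_1$ and the polynomials in
$a_1^* \cdots a_l^*$. The next proof is the usual argument for surfaces $xy = f(z)$, compare \cite{AKZ}.

\begin{proposition} \label{cycle}
$G_C$ is transitive on every $Y_{\tau}$.
\end{proposition}

\begin{proof}
The variety $X_{\beta}$ is a point unless $\beta$ is a multiple of $\delta = (1,\hdots,1)$, and no higher
multiple of $\delta$ lies in $\Sigma_{\lambda}$. So we only have to consider tuples of distinct points of
$X_{\delta}$. Such a point is determined by the numbers
\[
x = \prod a_i, \qquad y = \prod a_i^*, \qquad z = a_1a_1^* . \]
Each $a_ia_i^*$ differs from $z$ by a constant, so $xy = f(z)$ with $f$ monic of degree $l$. If $x = y = 0$,
simplicity forces the vanishing arrows to be a single pair $a_i,a_i^*$, and then $f'(z) \not= 0$.

The potential $a_l \cdots a_1$ gives a flow $\Phi_t$ with velocity $(0,f'(z),x)$ in the coordinates
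$(x,y,z)$. The opposite cycle gives a flow $\Psi_t$ with velocity $(-f'(z),0,-y)$. The shears act as
$\Phi_{h(x)}$ and $\Psi_{h(y)}$, where $h$ is an arbitrary polynomial.

After a general $\Psi_t$ all points of the tuple have $x \not= 0$. Next, $\Phi_{h(x)}$ replaces $y$ by
$f(z+xh(x))/x$. Points with equal $x$ have different $z$, and $f$ is not periodic. So for general $h$ of
large degree the $y$-coordinates become distinct and non-zero. In the same way a general $\Psi_{h(y)}$
then makes the $x$-coordinates distinct and non-zero, with $f'(z) \not= 0$ at all points.

Now the two velocities are independent at each point. By interpolation we can apply either flow to one
point while fixing the others. The criterion of section 4 applies.
\end{proof}

If $g = 1$ and $Q$ is not a cycle, then after reorientation it has a full subquiver consisting of a cycle
$C$ and one arrow $c : \infty \rightarrow 0$ from an extra vertex. So the following result completes the
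proof of theorem~\ref{class}.

\begin{proposition}
For this quiver let $\alpha$ be $6$ on the cycle and $3$ at $\infty$. Let $\lambda_0 = 1$,
$\lambda_{\infty} = -2$ and $\lambda_i = 0$ otherwise. Then the tame group is not transitive on
$X_{\alpha}$.
\end{proposition}

\begin{proof}
The path algebra of the double of $C$ has the anti-automorphism
\[
\sigma : \quad e_i \mapsto e_{-i}, \qquad a_i \mapsto a_{1-i}, \qquad a_i^* \mapsto a_{1-i}^* . \]
All potentials of positive degree live on $C$ and are $\sigma$-invariant, so $\sigma$ commutes with the
shears. A scaling multiplies a cycle $w$ and $\sigma(w)$ by the same factor, since they have the same
winding number. Therefore the set $Z$ of points of $X_{\alpha}$ satisfying $tr~w = tr~\sigma(w)$, for all
cycles $w$ in the double of $C$, is stable under the tame group. We show that $Z$ is neither empty nor all
of $X_{\alpha}$.

Let $K$ be a $6 \times 6$ matrix with $K^2 = 1$, zero diagonal, and all other entries non-zero. Put
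$X = diag(1,\hdots,6)$, $Y_{pp} = 0$ and $Y_{pq} = K_{pq}/(p-q)$. Then $[X,Y] = K$, and $X,Y$ generate
$M_6(\C)$. Place $\C^6$ at the vertices of $C$ and the $3$-dimensional space $Ker(1+K)$ at $\infty$, and
set
\[
a_1 = X, \quad a_1^* = Y, \qquad a_i = 1, \quad a_i^* = XY \quad (i \not= 1), \qquad c^* = 1-K, \]
with $c$ the inclusion. This is a $\Pi_{\lambda}$-module. Its restriction $R(X,Y)$ to the double of $C$ is
simple, because the $a_i$ are invertible and the cycles at $0$ include $X$ and $YX$. As $c$ is injective
and $c^*$ is surjective, the whole module is simple.

The dual of $R(X,Y)$, made into a module by $\sigma$, is isomorphic to $R(X^{tr},Y^{tr})$. An isomorphism is
given by the identity at vertex $0$ and $X^{tr}$ at the other vertices. So our module lies in $Z$ if and
only if the pairs $(X,Y)$ and $(X,Y^{tr})$ are conjugate.

First let $K$ be a general $SO_6$-conjugate of a skew-symmetric matrix with square $1$. Then $Y$ is
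symmetric and we get a point of $Z$. Next let $\sqrt{5}K$ be the symmetric conference matrix of order $6$,
which has zero diagonal, entries $\pm 1$ elsewhere, and square $5$. Then $Y^{tr} = -Y$. A matrix commuting
with $X$ is diagonal, so conjugation by it preserves $Y_{12}Y_{23}Y_{31} \not= 0$ and cannot send $Y$ to
$-Y$. This point is not in $Z$.
\end{proof}

The Fock modules require integral $\lambda$. Fixed points also occur for generic $\lambda$, even when every
edge of the graph lies on a cycle.

\begin{example} \label{triangles}
Let $Q$ consist of three triangles with a common vertex $0$. For $p = 1,2,3$ there are arrows $v_{p1}$ and
$v_{p2}$ from the outer vertices $(p,1)$ and $(p,2)$ to $0$, and an arrow $c_p$ joining these outer
vertices. Let $\alpha$ be $3$ at $0$ and $1$ elsewhere, and let $\lambda$ be general with
$\lambda.\alpha = 0$.

There are $3 \times 3$ matrices $Y_p$ with eigenvalues $0,-\lambda_{p1},-\lambda_{p2}$ and
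$Y_1+Y_2+Y_3 = \lambda_0$. Indeed, a matrix with given eigenvalues can have any diagonal with the correct
trace \cite{Mi}. So we can choose $Y_3$ such that $\lambda_0 - Y_3$ is the sum of an upper and a lower
triangular matrix with the required diagonals. Spectral decomposition gives
\[
Y_p = v_{p1}v_{p1}^* + v_{p2}v_{p2}^*, \qquad v_{ps}^*v_{ps} = -\lambda_{ps}, \qquad
v_{p1}^*v_{p2} = v_{p2}^*v_{p1} = 0 . \]
With $c_p = c_p^* = 0$ this is a $\Pi_{\lambda}$-module. No smaller non-zero dimension vector is orthogonal
to $\lambda$. So $\alpha$ is minimal in $\Sigma_{\lambda}$, and theorem~\ref{old} applies to the
$14$-dimensional variety $iss_{\alpha}~\Pi_{\lambda}$.

A cycle in an orientation is a product of triangles. Each term of a cyclic derivative of it either contains
some $c_p$ or $c_p^*$, or is one of the paths $v_{p1}^*v_{p2}$, $v_{p2}^*v_{p1}$. So all shears fix our
module. The scalings fix its isomorphism class, because its non-zero arrows lie on a tree. It is therefore
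a fixed point of $G_Q$.
\end{example}

We end with the two points left open in the introduction.

\begin{question}
Are the Fock modules fixed by all $V$-automorphisms of $\C\Q$ which preserve $m$ ? For the quiver with one
vertex and $g \geq 2$ loops, is $G_Q$ transitive on every stratum ? Theorem~\ref{thick} gives the latter in
dimensions up to $g/4$.
\end{question}

\end{document}
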